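# A counting proof of the Fan–Liao–Wu theorem on multiple ergodic averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Liao and Wu determined the Hausdorff spectrum of the averages $\frac1n\sum_{k\le n}\varphi(T^ky,T^{qk}y,\dots,T^{q^{\ell-1}k}y)$ for a linear cookie-cutter $T$ and a locally constant $\varphi$. We give a short, self-contained proof of their full theorem, for every $\ell\ge2$. By counting words, we show that the dimension of each level set is the maximum of entropy divided by Lyapunov exponent on a slice of an explicit polytope. This step uses no transfer operator and covers the endpoints of the spectrum. The assertions about the pressure then follow from one linear identity.

## 1. Introduction

### The theorem

Fix integers $m,q,\ell\ge2$, and put $S=\{0,\dots,m-1\}$ and $\kappa=q^{\ell-1}$. Let $I_j\subset[0,1]$, $j\in S$, be closed intervals with disjoint interiors and lengths $e^{-\lambda_j}$, where $\lambda_j>0$. Let $T$ map each $I_j$ affinely onto $[0,1]$, and let $J=\bigcap_nT^{-n}[0,1]$. Regard a function $\varphi:S^\ell\to\mathbb R$ as a function that is constant on each box $I_{j_1}\times\dots\times I_{j_\ell}$. Conventions at common endpoints will not matter. Put

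$$L(\alpha)=\Big\{y\in J:\ \lim_{n\to\infty}\frac1n\sum_{k=1}^n\varphi(T^ky,T^{qk}y,\dots,T^{\kappa k}y)=\alpha\Big\}.$$

Let $V$ be the set of words over $S$ of length at most $\ell-1$, including the empty word $o$. For $v\in V$ and $j\in S$ we use the following notation.

- If $|v|<\ell-1$, then $v*j=vj$ and $\varphi(v,j)=0$.
- If $|v|=\ell-1$, then $v*j$ is $vj$ with its first letter deleted, and $\varphi(v,j)=\varphi(vj)$.

For $\ell=2$ this just means $V=\{o\}\cup S$, $\ v*j=j$ and $\varphi(o,j)=0$.

We show in Section 4 that for all $s,r\in\mathbb R$ the system

$$t_v^{\,q}=\sum_{j\in S}e^{s\varphi(v,j)-r\lambda_j}\,t_{v*j}\qquad(v\in V)\tag{1}$$

has a unique positive solution, analytic in $(s,r)$. The *pressure* is $P(s,r)=(q-1)\kappa\log t_o$. For $\ell=2$, the equations with $v\in S$ are the fixed-point equations of [FLW]. The equation with $v=o$ then gives $P=(q-1)\log\sum_jt_je^{-r\lambda_j}$, which is their pressure.

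Subscripts on $P$ denote partial derivatives. Let $A=\inf_{\mathbb R^2}P_s$ and $B=\sup_{\mathbb R^2}P_s$. As in [FLW], we exclude the trivial case of constant $\varphi$.

**Theorem 1** (Fan–Liao–Wu). *Let $\varphi$ be non-constant.*

*(i) $L(\alpha)\neq\emptyset$ if and only if $\alpha\in[A,B]$.*

*(ii) For $\alpha\in(A,B)$, the system $P(s,r)=\alpha s$, $\ P_s(s,r)=\alpha$ has a unique solution $(s(\alpha),r(\alpha))\in\mathbb R^2$. This solution is real-analytic in $\alpha$.*

*(iii) The limits $r(A)=\lim_{\alpha\downarrow A}r(\alpha)$ and $r(B)=\lim_{\alpha\uparrow B}r(\alpha)$ exist.*

*(iv) $\dim_HL(\alpha)=r(\alpha)$ for all $\alpha\in[A,B]$.*

### Earlier work

The problem comes from Fan, Liao and Ma [FLM] and Kifer [K]. Kenyon, Peres and Solomyak [KPS] introduced the measures now called telescopic products. Using these, Peres and Solomyak [PS] treated two symbols with equal slopes and $q=\ell=2$. Fan, Schmeling and Wu [FSW] treated equal slopes in general. Liao and Rams [LR] allowed two unequal slopes, for $q=2$ and $\varphi(i,j)=ij$.

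The only proof of the full theorem that I know is that of [FLW]. It is written for $\ell=2$, with the remark that it extends to all $\ell$. It imports from [FSW] a law of large numbers for general telescopic measures, the solvability of (1), and the argument for strict convexity of $P$. It then identifies $P_s$ by summing a series and estimates local dimensions of the measures built from (1). The endpoints are treated separately, using limits of these measures.

In [PS], [FSW], [LR] and [FLW], the upper bound requires finding the optimal measure first.

### What is new

We find the dimension before solving any optimization problem. Let $\Delta$ be the simplex of probability vectors on $V\times S$. For $w\in\Delta$ write

$$w(v)=\sum_jw(v,j),\qquad \langle w,f\rangle=\sum_{v,j}w(v,j)f(v,j).$$

Terms of zero weight are omitted throughout. Define

$$\Phi(w)=\kappa\langle w,\varphi\rangle,\qquad \Lambda(w)=\sum_{v,j}w(v,j)\lambda_j,\qquad H(w)=-\sum_{v,j}w(v,j)\log\frac{w(v,j)}{w(v)},$$

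$$b_v(w)=\Big(1-\frac1q\Big)\mathbf 1_{v=o}+\frac1q\sum_{(v',j):\ v'*j=v}w(v',j).$$

Our polytope and its slices are

$$W=\{w\in\Delta:\ w(v)=b_v(w)\text{ for all }v\in V\},\qquad W_\alpha=\{w\in W:\ \Phi(w)=\alpha\}.$$

**Theorem 2.** *$L(\alpha)\ne\emptyset$ if and only if $W_\alpha\neq\emptyset$, and then*

$$\dim_HL(\alpha)=d(\alpha):=\max_{w\in W_\alpha}\frac{H(w)}{\Lambda(w)}.$$

*This also holds for vector-valued $\varphi:S^\ell\to\mathbb R^D$.*

The main observation is that the digit statistics of *every* sequence, averaged over the lengths $q,q^2,\dots,q^K$, approach $W$. Concavity of $H$ and a count of words then give the upper bound, for all $\alpha$ at once.

Theorem 1 follows by finite-dimensional calculus. We need no general theory of telescopic measures, no series computation, no induction for convexity and no limit measures. We also prove $P_{ss}>0$ directly. The analyticity in (ii) uses this inequality, which strict convexity alone does not give.

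Apart from calculus, Banach's fixed-point theorem and the analytic implicit function theorem, we use three textbook facts.

- *Gibbs' inequality:* $\sum a_j\log c_j\le\sum a_j\log a_j$ for probability vectors $a,c$.
- *The strong law* [Ch, Theorem 5.1.2]: the averages of uniformly bounded, uncorrelated random variables of mean zero tend to $0$ almost surely.
- *The mass distribution principle* [Fa, §4.1]: if a set in $\mathbb R$ carries a nonzero measure $\nu$ with $\nu(U)\le C|U|^r$ for all short intervals $U$, then it has Hausdorff dimension at least $r$.

**Borrowed ideas.** The measures $\mu_p$ below are telescopic measures in the sense of [KPS]. The recursion in Lemma 3 appears for two symbols in [PS], and both [PS] and [LR] maximize dimension over a two-parameter family of such measures. Averaging over geometric scales goes back to McMullen [M]. In [KPS] and [PS] it is applied to the mass of cylinders under the optimal measure, whereas we apply it to the digit statistics themselves. The count of words is the classical method of types [Cs]. Finally, $W$ is the polytope of occupation measures of a Markov decision process with discount $1/q$, and (9) is the known duality for such processes with an entropy term; see [YZ]. None of these results is assumed below.

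## 2. Types

**Coding.** Let $f_j:[0,1]\to I_j$ be the inverse branches of $T$. For a word $\omega$ of length $n$, let $I_\omega=f_{\omega_1}\circ\dots\circ f_{\omega_n}([0,1])$, and let $[\omega]\subset S^{\mathbb N}$ be its cylinder. For $x=(x_k)_{k\ge1}$, write $x|n=x_1\cdots x_n$, and let $\Pi(x)$ be the point of $\bigcap_nI_{x|n}$. Put

$$E(\alpha)=\Big\{x\in S^{\mathbb N}:\ \frac1n\sum_{k=1}^n\varphi(x_k,x_{qk},\dots,x_{\kappa k})\to\alpha\Big\}.$$

The sets $L(\alpha)$ and $\bigcup_jf_j(\Pi E(\alpha))$ agree outside the countable set of points whose orbits meet an endpoint of some $I_j$. If $\Pi E(\alpha)$ is non-empty, it is uncountable: the digits at square positions can be changed freely, and $\Pi$ is at most two-to-one. So it suffices to prove Theorem 2 for $\Pi E(\alpha)$.

**Types.** Given $x$, define $v_k\in V$ by

$$v_k=o\quad\text{if }q\nmid k,\qquad v_{qk}=v_k*x_k.$$

Thus $v_k$ lists the digits at the integer positions among $k/q^{\ell-1},\dots,k/q$. In particular, $|v_k|=\ell-1$ exactly when $\kappa\mid k$. The *type* of the word $x|n$ is the vector $\tau_n\in\Delta$ given by

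$$\tau_n(v,j)=\tfrac1n\,\#\{k\le n:\ (v_k,x_k)=(v,j)\}.$$

We have $\Phi(\tau_n)=\frac\kappa n\sum_{k\le n/\kappa}\varphi(x_k,x_{qk},\dots,x_{\kappa k})$ and $n\Lambda(\tau_n)=\sum_{k\le n}\lambda_{x_k}$. Hence

$$x\in E(\alpha)\iff\Phi(\tau_n)\to\alpha,\qquad\qquad|I_{x|n}|=e^{-n\Lambda(\tau_n)}.\tag{2}$$

Among $v_1,\dots,v_{qn}$, the $(q-1)n$ terms whose index is not divisible by $q$ equal $o$. The others are $v_k*x_k$ for $k\le n$. So, for every $x$ and $n$,

$$\tau_{qn}(v)=b_v(\tau_n).\tag{3}$$

**Kernels.** A *kernel* $p$ is a family of probability vectors $p(v,\cdot)$ on $S$, indexed by $v\in V$. Since $v_k$ depends only on earlier digits, we can draw $x_1,x_2,\dots$ in turn, giving $x_k$ the law $p(v_k,\cdot)$. This defines a probability measure $\mu_p$ with

$$\mu_p[x|n]=\prod_{k\le n}p(v_k,x_k)=e^{n\langle\tau_n,\log p\rangle}.\tag{4}$$

Say that $w\in\Delta$ *has kernel* $p$ if $w(v,j)=w(v)p(v,j)$ for all $v,j$. Every $w$ has at least one kernel. By Gibbs' inequality,

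$$H(w)\le-\langle w,\log p\rangle\ \text{ for every kernel }p,\quad\text{with equality if $w$ has kernel $p$.}\tag{5}$$

So the continuous function $H$ is a minimum of linear functions, and is therefore concave on $\Delta$.

**Lemma 3.** *For each kernel $p$, exactly one $w\in W$ has kernel $p$. Moreover, $\tau_n\to w$ for $\mu_p$-almost every $x$.*

*Proof.* Define $M:\Delta\to\Delta$ by $(Mw)(v,j)=b_v(w)p(v,j)$. Its fixed points are exactly the elements of $W$ with kernel $p$. In the $\ell^1$ norm,

$$\|Mw-Mw'\|=\sum_v|b_v(w)-b_v(w')|\le\tfrac1q\|w-w'\|,$$

so there is a unique fixed point $w$.

Fix $(v,j)$. The bounded variables $\mathbf 1_{v_k=v}\,(\mathbf 1_{x_k=j}-p(v,j))$ have mean zero given $x_1,\dots,x_{k-1}$, so they are uncorrelated. By the strong law, $\tau_n(v,j)-\tau_n(v)p(v,j)\to0$ almost surely. With (3), this gives $\tau_{qn}-M\tau_n\to0$. Since also $\tau_{n+1}-\tau_n\to0$,

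$$\limsup_n\|\tau_n-w\|=\limsup_n\|\tau_{qn}-w\|\le\tfrac1q\limsup_n\|\tau_n-w\|.$$

Hence $\tau_n\to w$. ∎

## 3. Proof of Theorem 2

**Upper bound.** Let $x\in E(\alpha)$, and put $z_K=\frac1K\sum_{k=1}^K\tau_{q^k}$. Since $b_v$ is affine, (3) gives

$$b_v(z_K)-z_K(v)=\frac{\tau_{q^{K+1}}(v)-\tau_q(v)}K\longrightarrow0.$$

Also $\Phi(z_K)\to\alpha$, by (2). So every limit point of $(z_K)$ lies in $W_\alpha$. In particular, $W_\alpha\neq\emptyset$.

Fix $r>d(\alpha)$ and put $F=H-r\Lambda$. By compactness, there is $\varepsilon>0$, independent of $x$, with $F\le-2\varepsilon$ on $W_\alpha$. Since $F$ is concave and continuous,

$$\limsup_K\frac1K\sum_{k=1}^KF(\tau_{q^k})\le\limsup_KF(z_K)\le-2\varepsilon.$$

Thus $F(\tau_n)\le-\varepsilon$ for infinitely many $n$. Consequently, for every $N$, the set $\Pi E(\alpha)$ is covered by the intervals $I_\omega$ such that $|\omega|\ge N$ and the type $\tau$ of $\omega$ satisfies $F(\tau)\le-\varepsilon$.

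Fix a length $n$ and such a type $\tau$, and let $p$ be a kernel of $\tau$. By (2), (4) and (5), every word $\omega$ of this length and type satisfies

$$|I_\omega|^r=e^{nF(\tau)}\mu_p[\omega]\le e^{-\varepsilon n}\mu_p[\omega].$$

So these words together contribute at most $e^{-\varepsilon n}$ to $\sum|I_\omega|^r$. Words of length $n$ have at most $(n+1)^{m|V|}$ types. The whole cover therefore satisfies

$$\sum_\omega|I_\omega|^r\le\sum_{n\ge N}(n+1)^{m|V|}e^{-\varepsilon n}\longrightarrow0\qquad(N\to\infty).$$

Hence $\dim_H\Pi E(\alpha)\le r$. Now let $r\downarrow d(\alpha)$.

**Lower bound.** Suppose $W_\alpha\ne\emptyset$. Let $w\in W_\alpha$ attain $d(\alpha)$, and let $p$ be a kernel of $w$. By Lemma 3, $\tau_n\to w$ for $\mu_p$-almost every $x$. So $\mu_p(E(\alpha))=1$ by (2), and in particular $E(\alpha)\ne\emptyset$. Almost surely no pair $(v,j)$ with $p(v,j)=0$ occurs, so (2), (4) and (5) give

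$$\frac{\log\mu_p[x|n]}{\log|I_{x|n}|}\longrightarrow\frac{H(w)}{\Lambda(w)}=d(\alpha)\quad\text{almost surely.}$$

The rest is the usual mass distribution argument. We may assume $d(\alpha)>0$. Let $0<r<d(\alpha)$. There are $N$ and $Y\subset E(\alpha)$ with $\mu_p(Y)>0$ such that $\mu_p[x|n]\le|I_{x|n}|^r$ for all $x\in Y$ and $n\ge N$.

Given a short interval $U$, stop each $x\in Y$ at the first $n$ with $|I_{x|n}|\le|U|$. If $U$ is short enough, then $n\ge N$. The resulting intervals have disjoint interiors and lengths at least $e^{-\max\lambda_j}|U|$. So at most $C=e^{\max\lambda_j}+2$ of them meet $U$, and

$$\mu_p(Y\cap\Pi^{-1}U)\le C|U|^r.$$

Hence $\dim_H\Pi E(\alpha)\ge r$. Now let $r\uparrow d(\alpha)$.

Nothing in Sections 2 and 3 used that $\varphi$ is scalar. ∎

## 4. Proof of Theorem 1

**Solving (1).** In the variables $u_v=\log t_v$, system (1) reads $u=G(u)$, where

$$G_v(u)=\frac1q\log\sum_je^{s\varphi(v,j)-r\lambda_j+u_{v*j}}.$$

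The Jacobian $D_uG$ is $1/q$ times a stochastic matrix. So $G$ is a contraction of $\mathbb R^V$ in the maximum norm, and $\mathrm{Id}-D_uG$ is invertible. Thus there is a unique solution $u(s,r)$, and it is analytic by the implicit function theorem.

**The identity.** By (1), the formula

$$\log p^{s,r}(v,j)=s\varphi(v,j)-r\lambda_j+u_{v*j}-qu_v\tag{6}$$

defines a positive kernel. Let $w^{s,r}$ be the element of $W$ with this kernel, given by Lemma 3.

For any $w\in W$, multiply the equation $w(v)=b_v(w)$ by $qu_v$ and sum over $v$. This gives

$$\sum_{v,j}w(v,j)\,(qu_v-u_{v*j})=(q-1)u_o=P/\kappa.\tag{7}$$

Averaging (6) against $w$ therefore yields

$$P(s,r)=s\Phi(w)-\kappa r\Lambda(w)-\kappa\langle w,\log p^{s,r}\rangle\qquad\text{for all }w\in W\text{ and all }s,r.\tag{8}$$

By (5), it follows that

$$P(s,r)=\max_{w\in W}\big\{s\Phi(w)+\kappa\big(H(w)-r\Lambda(w)\big)\big\},\quad\text{and the maximum is attained at }w^{s,r}.\tag{9}$$

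**Derivatives.** Write $p=p^{s,r}$, and let $\partial$ be $\partial_s$ or $\partial_r$. Differentiating $\sum_jp(v,j)=1$ gives, for each $v$,

$$\sum_jp\,\partial\log p=0,\qquad-\sum_jp\,\partial^2\log p=\sum_jp\,(\partial\log p)^2.$$

Differentiate (8) with $w$ held fixed, and only then put $w=w^{s,r}$. Since $w(v,j)=w(v)p(v,j)$, we obtain

$$P_s=\Phi(w^{s,r}),\qquad P_r=-\kappa\Lambda(w^{s,r})<0,\qquad P_{ss}=\kappa\big\langle w^{s,r},(\partial_s\log p)^2\big\rangle.\tag{10}$$

We claim that $P_{ss}>0$ everywhere. All entries of $w=w^{s,r}$ are positive, because $w(o)=1-1/q$ and $w(v*j)\ge w(v)p(v,j)/q$. So if $P_{ss}=0$ at some point, then at that point (6) and (10) give

$$\varphi(v,j)=qu'_v-u'_{v*j}\quad\text{for all }v,j,\qquad\text{where }u'=\partial_su.$$

The equations with $|v|<\ell-1$ force $u'_v=q^{|v|}u'_o$ for all $v\in V$. Those with $|v|=\ell-1$ then say that $\varphi$ is constant on $S^\ell$, a contradiction.

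**Proof of (i).** As $W$ is non-empty, compact and convex, $\Phi(W)$ is an interval $[A',B']$. For fixed $r$, (9) gives $P(s,r)=\max(sA',sB')+O(1)$. Since $P_{ss}>0$, it follows that

$$P_s(\cdot,r)\text{ is an increasing bijection from }\mathbb R\text{ onto }(A',B').\tag{11}$$

Hence $A=A'<B'=B$, and (i) follows from Theorem 2.

**Proof of (ii).** Let $\alpha\in(A,B)$. By (11), for each $r$ there is exactly one $s$ with $P_s(s,r)=\alpha$. For this $s$, the maximizer $w^{s,r}$ in (9) lies in $W_\alpha$, by (10). Therefore

$$P(s,r)-\alpha s=\kappa\max_{W_\alpha}\,(H-r\Lambda).$$

Since $\Lambda>0$, the right side vanishes if and only if $r=d(\alpha)$. So the system has a unique solution, and

$$r(\alpha)=d(\alpha)\qquad(A<\alpha<B).\tag{12}$$

At this solution, the Jacobian determinant of $(P-\alpha s,\ P_s-\alpha)$ with respect to $(s,r)$ is $-P_rP_{ss}>0$. The implicit function theorem gives analyticity.

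**Proof of (iii) and (iv).** By (12) and Theorem 2, it remains to show that $d$ is continuous at $A$ and $B$. We treat $A$; the argument for $B$ is the same.

As $\alpha\downarrow A$, every limit point of maximizers of $H/\Lambda$ on $W_\alpha$ lies in $W_A$. So $\limsup_{\alpha\downarrow A}d(\alpha)\le d(A)$.

Conversely, let $w\in W_A$ attain $d(A)$, and take any $w'\in W_B$. For $0<\theta<1$, the point $(1-\theta)w+\theta w'$ lies in $W_{A+\theta(B-A)}$. It tends to $w$ as $\theta\downarrow0$, so $\liminf_{\alpha\downarrow A}d(\alpha)\ge d(A)$. ∎

## 5. A by-product

The vector-valued case of Theorem 2 gives a closed formula for prescribed frequencies of pairs. Kifer [K] computed such dimensions for base-$m$ expansions when the frequencies have product form. Let $h$ denote Shannon entropy.

**Corollary 4.** *Let $\rho$ be a probability vector on $S\times S$, with row sums $a_i$ and column sums $c_j$. Put $\pi=(qa-c)/(q-1)$. Consider the set of $y\in J$ such that, for all $i,j$, the sequence $(T^ky,T^{qk}y)$ visits $I_i\times I_j$ with frequency $\rho_{ij}$. This set is non-empty if and only if $\pi_j\ge0$ for all $j$. In that case its Hausdorff dimension is*

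$$\frac{(q-1)h(\pi)+h(\rho)-h(a)}{q\sum_ja_j\lambda_j}.$$

*Proof.* Take $\ell=2$, and let $\varphi(i,j)$ be the standard basis vectors of $\mathbb R^{S\times S}$. The linear equations defining $W_\rho$ have the single solution

$$w(i,j)=\rho_{ij}/q,\qquad w(o,j)=(1-1/q)\pi_j.$$

It lies in $\Delta$ exactly when $\pi\ge0$. In that case $qH(w)=(q-1)h(\pi)+h(\rho)-h(a)$ and $\Lambda(w)=\sum_ja_j\lambda_j$. Apply Theorem 2. ∎

## References

[Ch] K. L. Chung, *A Course in Probability Theory*, 2nd ed., Academic Press, 1974.

[Cs] I. Csiszár, The method of types, *IEEE Trans. Inform. Theory* 44 (1998).

[Fa] K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, Wiley, 1990.

[FLM] A.-H. Fan, L. Liao and J.-H. Ma, Level sets of multiple ergodic averages, *Monatsh. Math.* 168 (2012); arXiv:1105.3032.

[FLW] A.-H. Fan, L. Liao and M. Wu, Multifractal analysis of some multiple ergodic averages in linear cookie-cutter dynamical systems, *Math. Z.* 290 (2018); arXiv:1208.1755.

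[FSW] A.-H. Fan, J. Schmeling and M. Wu, Multifractal analysis of some multiple ergodic averages, *Adv. Math.* 295 (2016); arXiv:1212.2764.

[K] Y. Kifer, A nonconventional strong law of large numbers and fractal dimensions of some multiple recurrence sets, *Stoch. Dyn.* 12 (2012); arXiv:1012.2799.

[KPS] R. Kenyon, Y. Peres and B. Solomyak, Hausdorff dimension for fractals invariant under multiplicative integers, *Ergodic Theory Dynam. Systems* 32 (2012); arXiv:1102.5136.

[LR] L. Liao and M. Rams, Multifractal analysis of some multiple ergodic averages for the systems with non-constant Lyapunov exponents, *Real Anal. Exchange* 39 (2013/14), 1–14; arXiv:1206.1397.

[M] C. McMullen, The Hausdorff dimension of general Sierpiński carpets, *Nagoya Math. J.* 96 (1984), 1–9.

[PS] Y. Peres and B. Solomyak, Dimension spectrum for a nonconventional ergodic average, *Real Anal. Exchange* 37 (2012), 375–388; arXiv:1107.1749.

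[YZ] L. Ying and Y. Zhu, A note on optimization formulations of Markov decision processes, arXiv:2012.09417.
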